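\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{exa}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\kk}{\Bbbk}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
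\DeclareMathOperator{\pr}{pr}

\title{Divisors of units and Chow cohomology of T-varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{14C15, 14C17, 14L30, 14M25}

\begin{document}

\begin{abstract}
We give a short proof of Botero's theorem identifying the Chow cohomology of a complete rational T-variety of complexity one with generalized Minkowski weights. It uses only the orbit decomposition and textbook properties of rational equivalence. It works over the integers, and the variety need not be projective, $\Q$-factorial or contraction-free.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A class $z$ in the operational Chow group $A^k(X)$ of a complete variety $X$ attaches an integer $\deg(z\cap[V])$ to every $k$-dimensional subvariety $V$. When $X$ is toric, Fulton and Sturmfels \cite{FS} showed that $z$ is determined by the integers attached to the orbit closures, and that a balancing condition is the only constraint on them.

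Botero \cite{Bot} carried this picture over to rational T-varieties of complexity one, that is, to normal rational varieties $X$ with an effective action of a torus of dimension $\dim X-1$. The polyhedral data of a complete such variety single out finitely many invariant subvarieties. Integer-valued functions on the $k$-dimensional ones which satisfy certain balancing conditions form the group $M_k(X)$ of \emph{generalized Minkowski weights}. We write $\trop(z)$ for the function $V\mapsto\deg(z\cap[V])$. Our purpose is to give an elementary proof of the following statement.

\begin{theorem}[Theorem \ref{th:main}]\label{th:intro}
For every complete rational T-variety $X$ of complexity one and every $k\ge 0$, the map
\[
\trop\colon A^k(X)\longrightarrow M_k(X)
\]
is well defined and is an isomorphism.
\end{theorem}

This contains \cite[Theorem 1.1]{Bot}, where bijectivity is obtained after tensoring with $\Q$, for $X$ projective, $\Q$-factorial and contraction-free. The lattices in which the balancing conditions have to be read are discussed in Remark \ref{rem:lattices}.

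The proof goes as follows. The variety $X$ is stratified by products of open subsets of $\A^1$, and the balancing conditions say that a weight $c$ vanishes on the divisors of units on the strata. To turn $c$ into an operational class we need, for each scheme $Y$, a map $A_*(X\times Y)\to A_*(Y)$ sending $[V]\times b$ to $c(V)b$ whenever $V$ is the closure of a stratum. The only difficulty is to see that this rule respects rational equivalence. We do so by moving a given rational equivalence, one coordinate at a time, onto subvarieties of the form $V\times B$. There each rational function is forced to be a unit on the stratum times a function on $B$, and the rule kills the divisors of both factors. This is Proposition \ref{prop:key}.

The formula for products with divisors \cite[Theorem 1.2]{Bot} is then a matter of restricting a divisor to the closures of the strata.

\begin{theorem}[Theorem \ref{th:div}]
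Suppose in addition that $X$ is contraction-free. If $D_h$ is the invariant Cartier divisor with support function $h$, then $\trop([D_h]\cup z)=h\cdot\trop(z)$ for all $z\in A^k(X)$.
\end{theorem}

We now compare with earlier work. The argument in \cite{Bot} has three inputs. These are N{\o}dland's presentation of $A_k(X)$ \cite[Theorem 4.1]{Nod}, which rests on the theorem on invariant cycles \cite[Theorem 1]{FMSS}; the Stanley--Reisner presentation of Laface, Liendo and Moraga \cite{LLM}, which rests on shellability; and Poincar\'e duality with rational coefficients. The last two account for the extra hypotheses.

There is a second route through the literature. Our stratification shows that $X$ is a linear variety in the sense of Totaro, so that $A^k(X)\simeq\Hom(A_k(X),\Z)$ by \cite[Theorem 2]{Tot}. Gross \cite{Gro} argues in this way for compactified linear subvarieties of tori. Together with N{\o}dland's presentation this also gives Theorem \ref{th:intro}, so our contribution is the proof rather than the statement. Totaro's theorem depends on higher Chow groups and their localization sequence.

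None of these results is used here. Proposition \ref{prop:key} takes the place of all of them, and its deepest ingredient is that intersection with a divisor respects rational equivalence. Some ideas are borrowed. The proposition is a counterpart, on the level of cycles, of the step in \cite{Tot} that controls the first higher Chow group of a stratum. The function $t-s$ in its proof comes from Rost's proof of homotopy invariance \cite[Section 9]{Ros}, and Lemma \ref{lem:unit} is a weak form of reciprocity for tame symbols. The passage from products to operational classes by means of graphs is that of \cite[Theorem 3]{FMSS}. We include all proofs.

\subsection{Outline of the paper}
Section \ref{sec:prel} describes the strata of $X$ and the divisors of their units. Section \ref{sec:chow} contains the main argument, in which the torus plays no role. Theorem \ref{th:intro} is deduced in Section \ref{sec:weights}. Section \ref{sec:div} treats Cartier divisors and closes with an example.

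\medskip
\noindent\textbf{Conventions:} Schemes are separated and of finite type over an algebraically closed field $\kk$ of characteristic zero. Varieties are integral, and subvarieties are closed. Rational functions whose divisors we take are nonzero.

\section{Preliminaries on T-varieties of complexity one}\label{sec:prel}

Let $T$ be an $n$-dimensional torus with character lattice $M$ and dual lattice $N$, and let $X$ be a complete rational T-variety of dimension $n+1$. By \cite{AH,AHS,IS}, it is encoded by subdivisions $\cS_p$ of $N_\Q$, for $p\in\PP^1$, and a set of marked cones. The $\cS_p$ have a common recession fan $\Sigma$ and almost all of them equal $\Sigma$. The set $K\subseteq\Sigma$ of marked cones is stable under passing to larger cones.

These data define a variety $\widetilde X$ over $\PP^1$ and a proper birational equivariant morphism $r\colon\widetilde X\to X$. The charts of $\widetilde X$ are relative spectra, over open subsets of $\PP^1$, of algebras
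\begin{equation}\label{eq:chart}
\bigoplus_{m\in\sigma^\vee\cap M}\cO(\cD(m))\,\chi^m,\qquad \cD(m)=\sum_p\min\langle m,\cD_p\rangle\,[p],
\end{equation}
where the $\cD_p\in\cS_p$ have recession cone $\sigma$. The charts of $X$ are the spectra of the rings of global sections. One calls $X$ \emph{contraction-free} if $r$ is an isomorphism, that is, if $K=\emptyset$.

Fix a nonempty finite set $P\subset\PP^1$ containing every $p$ with $\cS_p\neq\Sigma$, and a coordinate $t$ for which $\infty\in P$. Put $C=\PP^1\setminus P$, $t_p=t-p$ for $p\ne\infty$, and $t_\infty=1/t$.

\begin{notation}\label{not}
For $\tau\in\Sigma$ let $M(\tau)=\tau^\perp\cap M$, with dual lattice $N(\tau)$. If $\tau$ is a facet of $\sigma$, written $\tau\prec\sigma$, then $v_{\tau,\sigma}\in N(\tau)$ is the primitive generator of the image of $\sigma$.

For $F\in\cS_p$ let $\widehat F\subset N_\Q\oplus\Q$ be the closed cone over $F\times\{1\}$, and let $M(F)=\widehat F^\perp\cap(M\oplus\Z)$. For $F\prec G$, the vector $v_{F,G}\in M(F)^\vee$ is the primitive generator of the image of $\widehat G$. If $F$ has the same dimension as its recession cone $\rec F$, then its image in $N(\rec F)_\Q$ is a point $v_F$, and $\mu(F)$ is the least positive integer with $\mu(F)v_F\in N(\rec F)$.
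\end{notation}

\subsection{Orbits}
We need two standard facts.

\smallskip
(A) Over $C$, the variety $\widetilde X$ is the product of $C$ and the toric variety of $\Sigma$. Over a neighbourhood of $p$, it is open in the toric variety whose fan consists of the cones $\widehat F$, $F\in\cS_p$, and $\sigma\times\{0\}$, $\sigma\in\Sigma$. Here $(m,\ell)\in M\oplus\Z$ corresponds to the function $t_p^\ell\chi^m$. This is read off from \eqref{eq:chart}, since $t_p^\ell$ is a section of $\cO(\cD(m))$ near $p$ exactly when $(m,\ell)$ is nonnegative on $\widehat\cD_p$.

Thus $\widetilde X$ is the disjoint union of the pieces $O(\sigma)\times C$, for $\sigma\in\Sigma$, and $O(p,F)$, for $p\in P$ and $F\in\cS_p$. The orbits $O(\sigma)$ and $O(p,F)$ are tori with character lattices $M(\sigma)$ and $M(F)$. The closures of the pieces are denoted $B_\sigma$ and $Z_{p,F}$, and they are unions of pieces.

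\smallskip
(B) Let $\tau\in K$. Each $\cS_p$ has exactly one polyhedron $F_p$ with recession cone $\tau$, and $\dim F_p=\dim\tau$. The map $r$ sends $O(\tau)\times C$ and all the $O(p,F_p)$ onto one orbit $O'(\tau)$ of dimension $n-\dim\tau$. These orbits are distinct, and the union of the remaining pieces is mapped isomorphically onto the rest of $X$. See \cite[Theorem 10.1]{AH} and the proof of \cite[Lemma 3.4]{Nod}.

\smallskip
We keep the names of the remaining pieces and of their closures on $X$, and write $W_\tau$ for the closure of $O'(\tau)$. In the chart of a maximal cone $\sigma\supseteq\tau$, the coordinate ring of $W_\tau$ is the sum of the spaces $H^0(\PP^1,\cO(\cD(m)))$ over $m\in\sigma^\vee\cap M(\tau)$. For such $m$ the divisor $\cD(m)=\sum\langle m,v_{F_p}\rangle[p]$ has degree zero. So its space of sections is a line if $m$ lies in
\[
M'(\tau)=\{m\in M(\tau) : \langle m,v_{F_p}\rangle\in\Z\text{ for all }p\},
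\]
and is zero otherwise. Hence $W_\tau$ is the toric variety of the star of $\tau$, with character lattice $M'(\tau)$. Let $v'_{\tau,\sigma}\in M'(\tau)^\vee$, for $\tau\prec\sigma$, be its primitive ray generators, and put $s_\tau=[M(\tau):M'(\tau)]$. Since $M(F_p)$ projects to a sublattice of index $\mu(F_p)$ in $M(\tau)$, the map $Z_{p,F_p}\to W_\tau$ has degree $s_\tau/\mu(F_p)$.

\subsection{Strata and their units}

\begin{Def}
A \emph{box} is a product $C_1\times\dots\times C_d$, $d\geq0$, of nonempty open subsets of $\A^1$. A \emph{box stratification} of a reduced scheme is a finite partition into locally closed subsets $U_\gamma$, each isomorphic to a box, whose closures $X_\gamma$ are unions of strata.
\end{Def}

For $u\in\cO(U_\gamma)^*$ we write $\dv(u)$ for the divisor of $u$ on $X_\gamma$. It is supported on $X_\gamma\setminus U_\gamma$, so it is a combination of the cycles $[X_\delta]$.

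The coordinate ring of a box $U$ over a field $L\supseteq\kk$ is obtained from $L[x_1,\dots,x_d]$ by inverting finitely many polynomials $x_i-a$ with $a\in\kk$. It is therefore factorial, and its units are generated by these polynomials and $L^*$. In particular,
\begin{equation}\label{eq:units}
\cO(U_L)^*=\cO(U)^*\cdot L^*.
\end{equation}

Tori and their products with $C$ are boxes. As $r$ is closed, (A) and (B) give a box stratification of $X$. The closures of its $k$-dimensional strata are the $Z_{p,F}$, $B_\sigma$ and $W_\sigma$ indexed, respectively, by
\begin{align*}
V_k&=\textstyle\coprod_{p\in P}\{F\in\cS_p:\dim F=n-k,\ \rec F\notin K\},\\
R_k&=\{\sigma\in\Sigma\setminus K:\dim\sigma=n-k+1\},\\
T_k&=\{\sigma\in K:\dim\sigma=n-k\}.
\end{align*}

\begin{lemma}\label{lem:relations}
The group generated by the divisors of units on the $(k+1)$-dimensional strata of $X$ is generated by the following cycles. For $F\in V_{k+1}$ lying in $\cS_p$ and $m\in M(F)$,
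\begin{equation}\label{eq:r1}
\sum_{\substack{F\prec G\\ \rec G\notin K}}\langle m,v_{F,G}\rangle[Z_{p,G}]
+\sum_{\substack{F\prec G\\ \rec G\in K}}\langle m,v_{F,G}\rangle\frac{s_{\rec G}}{\mu(G)}[W_{\rec G}].
\end{equation}
For $\tau\in R_{k+1}$, $m\in M(\tau)$ and $q\in P\setminus\{\infty\}$, with $F$ running over the elements of $V_k$ whose recession cone is $\tau$,
\begin{gather}
\sum_{p\in P}\sum_{F\in\cS_p}\mu(F)\langle m,v_F\rangle[Z_{p,F}]
+\sum_{\tau\prec\sigma,\ \sigma\notin K}\langle m,v_{\tau,\sigma}\rangle[B_\sigma],\label{eq:r2}\\
\sum_{F\in\cS_q}\mu(F)[Z_{q,F}]-\sum_{F\in\cS_\infty}\mu(F)[Z_{\infty,F}].\label{eq:r3}
\end{gather}
For $\tau\in T_{k+1}$ and $m\in M'(\tau)$,
\begin{equation}\label{eq:r4}
\sum_{\tau\prec\sigma}\langle m,v'_{\tau,\sigma}\rangle[W_\sigma].
\end{equation}
\end{lemma}

\begin{proof}
Up to constants, the units on an orbit are its characters, and those on $O(\tau)\times C$ are generated by the characters and the functions $t-q$. On a toric variety, the order of $\chi^m$ along the divisor with primitive ray generator $v$ is $\langle m,v\rangle$. Applied to $W_\tau$ this gives \eqref{eq:r4}.

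On the other strata $r$ is an isomorphism, so we may compute on $\widetilde X$ and push forward. For $Z_{p,F}$ we get \eqref{eq:r1}. Near the fibre over $p$, the variety $B_\tau$ is toric by (A), with primitive ray generators $\mu(F)(v_F,1)$ and $(v_{\tau,\sigma},0)$. Since $r_*[B_\sigma]=0$ for $\sigma\in K$, the divisors of $\chi^m$ and $t-q$ are \eqref{eq:r2} and \eqref{eq:r3}.
\end{proof}

\section{Chow groups of products}\label{sec:chow}

Let $\alpha$ and $\beta$ be cycles on a scheme and let $E$ be a closed subset. We write $\alpha\sim_E\beta$ if $\alpha-\beta$ is a sum of divisors of rational functions on subvarieties of $E$.

\begin{lemma}\label{lem:unit}
Let $S$ be a variety, $E\subset S$ a closed subset and $f$ a unit on $S\setminus E$. Let $\Gamma\not\subseteq E$ be a subvariety whose class vanishes in $A_*(S\setminus E)$. Then $\dv(f|_\Gamma)\sim_E0$.
\end{lemma}

\begin{proof}
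Intersection with the pseudo-divisor $(\cO_S,E,f)$ is a homomorphism $A_*(S)\to A_{*-1}(E)$ \cite[Corollary 2.4.1]{Ful}. By definition it sends $[\Gamma]$ to the class of $\dv(f|_\Gamma)$. It kills every subvariety of $E$, because the line bundle is trivial. But $[\Gamma]$ is rationally equivalent to a cycle on $E$, by the exact sequence $A_*(E)\to A_*(S)\to A_*(S\setminus E)\to0$ of \cite[Proposition 1.8]{Ful}.
\end{proof}

\begin{prop}\label{prop:key}
Let $X$ and $Y$ be schemes, let $U\subseteq X$ be an open box with closure $V$, and put $D=(X\setminus U)\times Y$. Let $\alpha$ be an $e$-cycle on $X\times Y$ which is rationally equivalent to zero, and whose components not contained in $D$ have the form $V\times B$. Then
\[
\alpha\sim_D\sum_i\bigl(\dv(u_i)\times[B_i]+[V]\times\dv(g_i)\bigr)
\]
for some subvarieties $B_i\subseteq Y$, units $u_i\in\cO(U)^*$ and functions $g_i\in\kk(B_i)^*$.
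\end{prop}

\begin{proof}
Let $U=C_1\times\dots\times C_d$. For $0\le j\le d$ write $U\times Y=U_j\times Y_j$, where
\[
U_j=C_1\times\dots\times C_j,\qquad Y_j=C_{j+1}\times\dots\times C_d\times Y.
\]
A \emph{$j$-cylinder} is the closure in $X\times Y$ of $U_j\times B$, for a subvariety $B\subseteq Y_j$. The components of $\alpha$ not contained in $D$ are $j$-cylinders for every $j$. Consider the statement
\begin{equation*}
\alpha\sim_D\sum_i\dv(f_i),\quad\text{with $f_i$ rational functions on $j$-cylinders of dimension $e+1$.}\tag{$*_j$}
\end{equation*}
By multiplying functions we may always take the cylinders, say the closures of $U_j\times B_i$, to be distinct. Statement $(*_0)$ holds by hypothesis. The two steps below give $(*_d)$ with $f_i=u_ig_i$, which is the assertion.

\smallskip
\emph{Step 1. In $(*_j)$ we have $f_i=u_ig_i$ with $u_i\in\cO(U_j)^*$ and $g_i\in\kk(B_i)^*$.}

Let $H$ be a prime divisor of $U_j\times B_i$ that dominates $B_i$. Its closure is not a $j$-cylinder, so it does not occur in $\alpha$. Nor does $H$ lie in $U_j\times B_l$ for $l\ne i$, since $B_l$ and $B_i$ are distinct and have the same dimension. Comparing coefficients in $(*_j)$ gives $\ord_H(f_i)=0$. Thus $f_i$ has no zeros or poles on the generic fibre of $U_j\times B_i\to B_i$. It is a unit there, and \eqref{eq:units} applies.

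\smallskip
\emph{Step 2. If $j<d$, then $(*_j)$ implies $(*_{j+1})$.}

We treat each function $f=ug$ on a cylinder $\overline{U_j\times B}$ separately. Choose a dense open set $B^\circ\subseteq B$ on which $g$ is a unit. Write the points of $B\subseteq C_{j+1}\times Y_{j+1}$ as $(s,y)$, and consider the locally closed embedding
\[
S^\circ=U_j\times C_{j+1}\times B^\circ\hookrightarrow(X\times Y)\times\PP^1,
\qquad (x,t,(s,y))\longmapsto((x,t,y),s).
\]
Let $S$ be the closure of $S^\circ$, let $E=S\setminus S^\circ$, and let $\pi\colon S\to X\times Y$ be the projection, which is proper.

The function $u(x)g(s,y)$ is a unit on $S^\circ$. The divisor of $t-s$ on $S^\circ$ is the graph $\{t=s\}$, with multiplicity one. The map $\pi$ identifies this graph with $U_j\times B^\circ$, and the restriction of our unit with $f$. We apply Lemma \ref{lem:unit} to the closure of the graph and push forward by $\pi$ \cite[Section 1.4]{Ful}. This gives
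\[
\dv(f)\sim_{\pi(E)}0.
\]

It remains to see that an $(e+1)$-dimensional subvariety of $\pi(E)$ not contained in $D$ is a $(j+1)$-cylinder. It is an irreducible component of $\pi(E)$, because $\dim E<\dim S=e+2$. The part of $E$ over $U\times Y$ is $U_{j+1}\times(\overline B\setminus B^\circ)$, where $\overline B$ is the closure of $B$ in $\PP^1\times Y_{j+1}$. So $\pi(E)\setminus D$ is the product of $U_{j+1}$ with a closed subset of $Y_{j+1}$, and so are its components.
\end{proof}

\section{Generalized Minkowski weights and Chow cohomology}\label{sec:weights}

\begin{Def}\label{def:weights}
Let $X$ be a reduced scheme with a box stratification. A \emph{weight of codimension $k$} is an integer-valued function $c$ on the set of $k$-dimensional strata. We extend it by zero to the other strata, and linearly to combinations of the $[X_\gamma]$. It is \emph{balanced} if $c(\dv(u))=0$ for every unit $u$ on every stratum. The balanced weights of codimension $k$ form a group $M_k(X)$.
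\end{Def}

For the T-variety of Section \ref{sec:prel}, Lemma \ref{lem:relations} says that $M_k(X)$ consists of the functions $V_k\sqcup R_k\sqcup T_k\to\Z$ that vanish on \eqref{eq:r1}, on \eqref{eq:r2} and \eqref{eq:r3}, and on \eqref{eq:r4}. These are conditions (1), (2) and (3) of \cite[Definition 5.1]{Bot}. So $M_k(X)$ is the group of \emph{generalized Minkowski weights}.

\begin{rem}\label{rem:lattices}
In \eqref{eq:r1} and \eqref{eq:r4} the normal vectors are primitive in the dual of the character lattice of the orbit, and $s_\tau$ is the degree of $r$ on a general fibre of $B_\tau$, as in \cite{Nod}. This is the reading under which the relations are divisors of rational functions, as intended in \cite[Remark 4.7]{Bot}, and it is the one used in \cite[Example 7.3]{Bot}. The quotients of $N$ named in \cite[Notation 3.1]{Bot} can have finite index greater than one in these lattices. Taken literally, they would not give a well-defined map $\trop$; see Example \ref{exa}.
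\end{rem}

\begin{lemma}\label{lem:slant}
Let $X$ be a reduced scheme with a box stratification and let $Y$ be any scheme.
\begin{enumerate}
\item The classes $[X_\gamma]\times b$, with $b\in A_*(Y)$, generate $A_*(X\times Y)$.
\item For $c\in M_k(X)$ there is a unique homomorphism $c_Y\colon A_*(X\times Y)\to A_{*-k}(Y)$ with $c_Y([X_\gamma]\times b)=c(\gamma)\,b$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on the number of strata, starting from $X=\emptyset$. A stratum $U$ of maximal dimension is open. Let $V$ be its closure and $D=(X\setminus U)\times Y$.

Since $U$ is open in an affine space, the pull-back $A_*(Y)\to A_*(U\times Y)$ is onto \cite[Propositions 1.8 and 1.9]{Ful}. So every class on $X\times Y$ is the sum of some $[V]\times b$ and a class from $D$. This gives (1).

The formula in (2) defines $c_Y$ on the group of cycles freely generated by the subvarieties $X_\gamma\times B$. Let $\alpha$ be an $e$-cycle in this group which is rationally equivalent to zero. Proposition \ref{prop:key} gives
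\[
\alpha=\alpha'+\sum_i\dv(u_i)\times[B_i]+\sum_i[V]\times\dv(g_i),\qquad \alpha'\sim_D0.
\]
Both sums lie in our group, hence so does $\alpha'$. Now $c_Y$ kills $\alpha'$ by induction, the first sum because $c$ is balanced, and the second because $\dv(g_i)$ is zero in $A_*(Y)$. Together with (1) this proves (2).
\end{proof}

By definition \cite[Chapter 17]{Ful}, a class $z\in A^k(X)$ is a family of homomorphisms $z_f\colon A_*(Y)\to A_{*-k}(Y)$, one for each morphism $f\colon Y\to X$, which commute with proper push-forward, flat pull-back and refined Gysin maps of regular embeddings. One writes $z\cap a=z_{\id}(a)$. For complete $X$ and a $k$-dimensional stratum $U_\gamma$ we put
\[
\trop(z)(\gamma)=\deg(z\cap[X_\gamma]).
\]

\begin{theorem}\label{th:main}
Let $X$ be a complete variety with a box stratification, for instance a complete rational T-variety of complexity one. Then $\trop$ is an isomorphism $A^k(X)\to M_k(X)$. It also identifies $A^k(X)_\Q$ with the $\Q$-valued balanced weights.
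\end{theorem}

\begin{proof}
The weight $\trop(z)$ is balanced because $\dv(u)$ is zero in $A_*(X)$. For $f\colon Y\to X$ let $\Gamma_f=(f,\id)\colon Y\to X\times Y$ be the graph, a closed embedding. We claim that the inverse of $\trop$ sends $c$ to the family
\[
z^c_f=c_Y\circ\Gamma_{f*}.
\]

\emph{This family is an operational class.} Let $\theta$ be one of the three operations, along a morphism $Y'\to Y$ or along $X\times Y'\to X\times Y$. In fibre squares, $\theta$ commutes with proper push-forward and flat pull-back, by functoriality and \cite[Proposition 1.7 and Theorem 6.2]{Ful}. Hence it commutes with the push-forwards along graphs, and $\theta([X_\gamma]\times b)=[X_\gamma]\times\theta(b)$. By Lemma \ref{lem:slant}, the latter identity shows that $\theta$ commutes with the maps $c_Y$ and $c_{Y'}$.

\emph{We have $\trop(z^c)=c$.} Take for $\theta$ the push-forward from $X$ to a point. If $\dim X_\gamma=k$, we obtain
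\[
\deg(z^c\cap[X_\gamma])=\deg c_X(\Gamma_{\id*}[X_\gamma])=c_{\mathrm{pt}}([X_\gamma])=c(\gamma).
\]

\emph{If $c=\trop(z)$, then $z^c=z$.} Let $\pr_1,\pr_2$ be the projections of $X\times Y$. As $z$ commutes with flat pull-back and proper push-forward,
\[
\pr_{2*}z_{\pr_1}([X_\gamma]\times[B])=\pr_{2*}\bigl((z\cap[X_\gamma])\times[B]\bigr)=c(\gamma)[B]
\]
for every subvariety $B\subseteq Y$; both sides of the last equality vanish if $\dim X_\gamma\neq k$. Thus $\pr_{2*}\circ z_{\pr_1}=c_Y$, and
\[
z^c_f=\pr_{2*}\circ z_{\pr_1}\circ\Gamma_{f*}=\pr_{2*}\circ\Gamma_{f*}\circ z_f=z_f.
\]

Finally, the balancing conditions are integral linear equations in finitely many unknowns, so their rational solutions form $M_k(X)\otimes\Q$.
\end{proof}

\begin{rem}
When $Y$ is a point, the induction in Lemma \ref{lem:slant} shows that $A_k(X)$ is generated by the $[X_\gamma]$ of dimension $k$, with the cycles $\dv(u)$ as relations. This recovers N{\o}dland's presentation. Theorem \ref{th:main} then gives the Kronecker duality $A^k(X)\simeq\Hom(A_k(X),\Z)$.
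\end{rem}

\section{Intersecting with divisors and top intersection numbers}\label{sec:div}

Let $X$ be as in Section \ref{sec:prel} and contraction-free. A Cartier divisorial support function $h$ consists of integral piecewise affine functions $h_p$ on the $\cS_p$, with a common recession function $\overline h$ and almost all equal to $\overline h$. We choose $P$ so that $h_p=\overline h$ for $p\notin P$. Let $\widehat h_p$ be the piecewise linear function on the fan in (A) which is $h_p$ at height one and $\overline h$ at height zero. Near the fibre over $p$, the divisor $D_h$ is the toric Cartier divisor with coefficient $-\widehat h_p(v)$ at each primitive ray generator $v$.

Let $c\in M_k(X)$. The weight $h\cdot c$ of \cite[Definition 6.1]{Bot} can be written as follows. For $F\in V_{k+1}$ lying in $\cS_p$, choose $(m,\ell)\in M\oplus\Z$ agreeing with $\widehat h_p$ on $\widehat F$, and put
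\[
(h\cdot c)(F)=-\sum_{F\prec G}\bigl(\widehat h_p-(m,\ell)\bigr)(v_{F,G})\,c(G).
\]
For $\tau\in R_{k+1}$, choose $m\in M$ agreeing with $\overline h$ on $\tau$. With $F$ ranging as in \eqref{eq:r2}, put
\[
(h\cdot c)(\tau)=-\sum_{p\in P}\sum_{F\in\cS_p}\mu(F)\,(h_p-m)(v_F)\,c(F)
-\sum_{\tau\prec\sigma}(\overline h-m)(v_{\tau,\sigma})\,c(\sigma).
\]
The differences in these formulas descend to the stars of $\widehat F$ and of $\tau$, where they are evaluated.

\begin{theorem}\label{th:div}
For $z\in A^k(X)$ we have $\trop([D_h]\cup z)=h\cdot\trop(z)$. In particular, for every $c\in M_k(X)$ the weight $h\cdot c$ is balanced and independent of the choices.
\end{theorem}

\begin{proof}
The divisor $D_h+\dv(t_p^\ell\chi^m)$ does not contain $Z_{p,F}$ in its support, and $D_h+\dv(\chi^m)$ does not contain $B_\tau$. Their restrictions are locally toric divisors. The coefficients are found by evaluating on the ray generators listed in the proof of Lemma \ref{lem:relations}, and they are the coefficients in the two formulas above. So in both cases $(h\cdot c)(\gamma)$ is the value of $c$ on a cycle representing $[D_h]\cap[X_\gamma]$.

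For $c=\trop(z)$ this value is $\deg(z\cap([D_h]\cap[X_\gamma]))$. It equals $\trop([D_h]\cup z)(\gamma)$, since operational classes commute with Chern classes \cite[Proposition 17.3.2]{Ful}. By Theorem \ref{th:main}, every $c$ has the form $\trop(z)$.
\end{proof}

The weight $\trop(1)$ is the constant function $1$ on $V_0$. Let $c=h^n\cdot\trop(1)$. The measure $\mu_h$ of \cite[Definition 7.1]{Bot} has mass $\mu(F)c(F)$ at a vertex $F$ and mass $c(\rho)$ at a ray $\rho$.

\begin{cor}
With $F$ running over vertices, and $\rho$ over the rays of $\Sigma$ with primitive generators $v_\rho$,
\[
D_h^{n+1}=-\sum_{p\in P}\sum_{F\in\cS_p}h_p(v_F)\,\mu_h(F)-\sum_\rho\overline h(v_\rho)\,\mu_h(\rho).
\]
\end{cor}

\begin{proof}
Since $B_{\{0\}}=X$, Theorem \ref{th:div} gives $D_h^{n+1}=(h\cdot c)(\{0\})$. Evaluate this with $m=0$.
\end{proof}

\begin{exa}\label{exa}
We illustrate Remark \ref{rem:lattices}, allowing contractions again. Let $\Sigma$ be the fan of $\PP^2\times\PP^1$, with rays through $e_1$, $e_2$, $-e_1-e_2$ and $\pm e_3$. Take $P=\{0,\infty\}$ and
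\[
\cS_0=\Sigma+\tfrac12e_1,\qquad \cS_\infty=\Sigma-\tfrac12e_1+e_3,\qquad K=\{\sigma\in\Sigma: e_3\in\sigma\}.
\]
Both $X$ and $\widetilde X$ are projective simplicial toric fourfolds. Let $\tau=\Q_{\ge0}e_3$ and $F=\frac12e_1-\Q_{\geq0}e_3\in\cS_0$. The lattices $M'(\tau)$ and $M(F)$ are both identified with $2\Z\oplus\Z$. In both cases the normal vectors are $\frac12e_1$, $e_2$ and $-e_1-e_2$. An ample divisor therefore has degrees in the ratio $2:1:1$ on the three invariant curves of $W_\tau$, and likewise on those of $Z_{0,F}$. Balancing with vectors primitive in $N/\Z e_3$ would force these positive degrees to be equal.
\end{exa}

\end{document}
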